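\documentclass[reqno,twoside,11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Wh}{\mathcal{W}}
\newcommand{\Lip}{\mathrm{Lip}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[The critical exponent for the pullback of a volume form]
{The pullback equation for volume forms:\\ the critical H\"older exponent\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the critical H\"older exponent of the h-principle for the equation
$u^*\Omega=\sigma$, where $\Omega$ is a volume form on a manifold of dimension
$p\geq 3$ and $\sigma$ is a closed $p$-form on a manifold of dimension $n\geq p$.
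For even $p$ the exponent is $\frac{p}{p+1}$, regardless of $n$. For odd $p$ it is
$\frac{J(p-1)+1}{Jp+1}$ with $J=\lfloor\frac{n-1}{p-1}\rfloor$, so it decreases
with $n$, because of an obstruction of Massey product type. Below the critical
exponent we also identify the exact range of the map $u\mapsto u^*\Omega$ on
$\Cc^{0,\alpha}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed manifold of dimension $n$, and let $W$ be a manifold without
boundary of dimension $p$, carrying a smooth volume form $\Omega$. We assume
that $3\leq p\leq n$ and study the system:
\begin{equation}\label{PB}
u^*\Omega=\sigma\quad\mbox{ on }\;M,\qquad\mbox{for }\;u:M\to W,
\end{equation}
where $\sigma$ is a given closed $p$-form. When $W=\R^p$, it reads
$du_1\wedge\ldots\wedge du_p=\sigma$. For $n=p$ this is the prescribed Jacobian
equation. For $n\geq p+2$ it is overdetermined, and a $\Cc^1$ solution can exist
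only if $\sigma$ is decomposable at every point. The smooth theory of inducing
differential forms is treated in \cite[Section 3.4]{GroPDR} and \cite{CDK}.

\bigskip

\noindent The left hand side of (\ref{PB}) is a well defined distribution when
$u\in\Cc^{0,\alpha}$ with $\alpha>\frac{p-1}{p}$, see \cite{Zust11, BN, HMS}. One may
therefore ask up to which exponent the system is \emph{flexible}, in the sense that
every map satisfying the cohomological condition $[u^*\Omega]=[\sigma]$ is a uniform
limit of $\Cc^{0,\alpha}$ solutions. This is the counterpart for (\ref{PB}) of the
question on the critical exponent in the Nash--Kuiper theorem \cite{CDS, Inauen},
and of Gromov's question \cite[0.5.C]{GroCC} on H\"older maps into
Carnot--Carath\'eodory spaces.

\bigskip

\noindent The closest results concern forms of low degree. Wenger and Young
\cite{WY} showed that $\Cc^{0,\alpha}$ maps into the first Heisenberg group are
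uniformly dense when $\alpha<\frac23$, which is optimal by \cite{Zust15}. This covers
(\ref{PB}) for $p=2$, $W=\R^2$ and $\sigma=0$. Schikorra \cite{Sch} used corrugations
to solve Pfaffian equations $u^*\lambda=0$, with exponents that tend to $\frac12$ as
the dimension of the domain grows. For general $p$, the degree formula restricts
solutions when $\alpha>\frac{p}{p+1}$; see \cite{CDS, HMS, PS} for arguments of this
kind. We know of no earlier existence result for general $\sigma$ when
$3\leq p\leq n-2$, in any H\"older class.

\bigskip

\noindent We determine the critical exponent for all $3\leq p\leq n$. Set:
\begin{equation}\label{alstar}
\alpha_*=\frac{J(p-1)+1}{Jp+1},\qquad\mbox{where }\;
J=\begin{cases}1&\mbox{ for $p$ even,}\\[1mm]
\big\lfloor\frac{n-1}{p-1}\big\rfloor&\mbox{ for $p$ odd.}\end{cases}
\end{equation}
Our main result is:

\begin{theorem}\label{th_main}
Fix exponents:
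$$\frac{p-1}{p}<\alpha<\alpha_*,\qquad \gamma=p\alpha-(p-1).$$
Let $u_0:M\to W$ be smooth, let $\beta$ be a $(p-1)$-form on $M$ of class
$\Cc^{0,\gamma}$, and let:
\begin{equation}\label{sigma}
\sigma=u_0^*\Omega+d\beta.
\end{equation}
Then, for every $\epsilon>0$ there exists $u\in\Cc^{0,\alpha}(M,W)$ such that:
$$\|u-u_0\|_0\leq\epsilon,\qquad u^*\Omega=\sigma\quad\mbox{ on }\;M.$$
\end{theorem}

\noindent The exponent $\alpha_*$ cannot be increased, for any pair $(n,p)$:

\begin{theorem}\label{th_rigid}
Let $\alpha\in(\alpha_*,1)$. There exist $M$, $W$, $\Omega$ and a smooth map
$u_0:M\to W$ with $u_0^*\Omega$ exact, which is not a uniform limit of
$\Cc^{0,\alpha}$ solutions of $u^*\Omega=0$. If $J\geq2$, then $u_0$ can be chosen so
that it is not even homotopic to such a solution.
\end{theorem}

\noindent For example, when $p=3$ the critical exponent is $\frac34$ for $n=3,4$, it is
$\frac57$ for $n=5,6$, it is $\frac7{10}$ for $n=7,8$, and it tends to $\frac23$.
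When $p=4$ it is $\frac45$ in all dimensions. By Lemma \ref{lem_moll} below, every
pullback by a $\Cc^{0,\alpha}$ map has the form (\ref{sigma}). Hence:

\begin{corollary}\label{cor_range}
Let $\alpha,\gamma$ be as in Theorem \ref{th_main}. A distributional $p$-form on $M$
equals $du_1\wedge\ldots\wedge du_p$ for some $u\in\Cc^{0,\alpha}(M,\R^p)$ if and only
if it equals $d\beta$ for some $\beta$ of class $\Cc^{0,\gamma}$.
\end{corollary}

\noindent We do not decide the endpoint case $\alpha=\alpha_*$. Also, for $J\geq 2$ our
example in Theorem \ref{th_rigid} has $W=S^1\times S^{p-1}$. We do not exclude that
particular targets, such as $\R^p$, then allow exponents between $\alpha_*$ and
$\frac{p}{p+1}$.

\medskip

\subsection{Overview of the paper: sections \ref{sec_prep} and \ref{sec_model}}

Section \ref{sec_prep} collects the tools. Among them is a lemma on Lipschitz constants
of iterates, whose idea is due to Wenger and Young. In \cite{WY} it is applied to a
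dilation of the Heisenberg group. For $p\geq3$ we replace that group by a fibration over
the torus $\T=\R^p/\Z^p$. Its fibre is $S^{p-1}$ for even $p$, and the loop space of
$S^p$ for odd $p$. This is where the parity enters.

\smallskip

Let $\Omega_0=dy_1\wedge\ldots\wedge dy_p$. For a map $u$ into $\R^p$ or $\T$, and a map
$w$ into $\R^p$, define:
\begin{equation}\label{tau}
\tau(u,w)=\int_0^1\Omega_0\big(w,\,d(u+tw),\ldots,d(u+tw)\big)\,dt.
\end{equation}
This $(p-1)$-form is a primitive of $(u+w)^*\Omega_0-u^*\Omega_0$. In section
\ref{sec_model} we treat the homogeneous equation on a fixed polyhedron:

\begin{theorem}\label{th_model}
Let $Z$ be a compact connected polyhedron of dimension at most $n$, let $\pi:Z\to\T$ be
piecewise linear, and let $\theta$ be a piecewise smooth form with
$d\theta=\pi^*\Omega_0$. Assume that the class of $(\Omega_0,\theta)$ in the relative
cohomology $H^p(\T,Z;\R)$ of $\pi$ is rational. Fix $\mu>1/\alpha_*$. Then there are
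arbitrarily large $L$, each with a piecewise linear $w:Z\to\R^p$ and a piecewise smooth
$(p-2)$-form $\zeta$, such that:
\begin{equation}\label{model}
\|d(\pi+w)\|_0\leq L^{\mu-1},\qquad
\|\theta+\tau(\pi,w)+d\zeta\|_0\leq L^{\mu(p-1)-p}.
\end{equation}
\end{theorem}

\medskip

\subsection{Overview of the paper: sections \ref{sec_stage} to \ref{sec_appli}}

Consider a Lipschitz map $u$ and a bounded $(p-1)$-form $\eta$, which we think of as the
defect. Given a number $r>0$ and a positive continuous function $\ell$, we say that
$(u,\eta)$ \emph{has size $(r,\ell)$} on a set if, almost everywhere on it:
\begin{equation}\label{size}
|du|\leq\frac{r}{\ell},\qquad |\eta|\leq\frac{r^p}{\ell^{p-1}}.
\end{equation}
This property persists when $\ell$ is decreased. Section \ref{sec_stage} contains the
``stage'' of our iteration:

\begin{theorem}\label{th_stage}
Let $\alpha$ and $\sigma$ be as in Theorem \ref{th_main}, and let $W_0\subset W$ be
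compact. There exist $\Theta>1$, $\delta>0$ and $C$ with the following property. Let
$r,\ell>0$ be constants with:
\begin{equation}\label{ass}
r\leq\delta,\qquad \ell^\alpha\leq\delta r.
\end{equation}
Let $(u,\eta)$ have size $(r,\ell)$ on $M$, with $u(M)\subset W_0$ and
$u^*\Omega=\sigma+d\eta$. Then there exists $(\tilde u,\tilde\eta)$ of size
$(r/\Theta,\,\ell/\Theta^{1/\alpha})$ on $M$, such that:
$$\tilde u^*\Omega=\sigma+d\tilde\eta,\qquad \|\tilde u-u\|_0\leq Cr.$$
\end{theorem}

\noindent On a small cube, $\sigma$ can be absorbed in the defect. The pair $(u,\eta)$ is
then rounded to finitely many local types, in the spirit of \cite{CDMW}, and corrected by
means of Theorem \ref{th_model}. Cutting off the correction near the boundary of the cube
costs a large factor. We therefore use many shifted grids in turn, as in Ostrand's covering
argument \cite{Ostrand}, so that each point pays this cost a bounded number of times per stage.

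\smallskip

Theorem \ref{th_main} is deduced in section \ref{sec_iter}, and Theorem \ref{th_rigid} is
proved in section \ref{sec_rigid}. In section \ref{sec_appli} we discuss the Pl\"ucker
relations for distributional Jacobians.

\medskip

\subsection{Notation.}
We fix an embedding $M\subset\R^m$ and a proper embedding of $W$ in a Euclidean space.
The essential supremum norm is $\|\cdot\|_0$, and the $\Cc^1$ norm is $\|\cdot\|_1$. For a
cellular chain, $\|\cdot\|$ is the sum of the absolute values of its coefficients. The
$k$-skeleton of a complex $X$ is $X^k$. Simplicial complexes carry the path metric in which
all simplices are regular with unit edges. A piecewise smooth form is smooth on the simplices
of some subdivision and compatible along their faces; such forms compute real cohomology.
Constants $C$ may change from line to line, and their dependence is stated in each proof.

\section{Distributional pullbacks and preparatory statements}\label{sec_prep}

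We first recall the definition of $u^*\Omega$, with the estimate that comes with it.

\begin{lemma}\label{lem_moll}
Let $\frac{p-1}{p}<\alpha<1$, $\gamma=p\alpha-(p-1)$ and $u\in\Cc^{0,\alpha}(M,W)$. For
small $\ell$, let $u_\ell$ be the mollification of $u$ at scale $\ell$, followed by the
nearest point projection on $W$. Then $u_\ell^*\Omega$ converges, as $\ell\to0$, to a
distribution $u^*\Omega$. There are forms $\rho_\ell$ of class $\Cc^{0,\gamma}$ with:
\begin{equation}\label{rho}
u_\ell^*\Omega=u^*\Omega+d\rho_\ell,\qquad \|\rho_\ell\|_0\leq C\ell^\gamma,\qquad
\|du_\ell\|_0\leq C\ell^{\alpha-1}.
\end{equation}
If $u^*\Omega$ is smooth, then $\rho_\ell$ can be taken smooth. If Lipschitz maps $v_i$ are
bounded in $\Cc^{0,\alpha}$ and converge uniformly to $u$, then $v_i^*\Omega\to u^*\Omega$
as distributions.
\end{lemma}
\begin{proof}
We have $\|u_\ell-u\|_0\leq C\ell^\alpha$ and $\|\nabla^ju_\ell\|_0\leq C\ell^{\alpha-j}$
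for $j=1,2$. For $\ell'\in[\ell/2,\ell]$, the projected linear homotopy between $u_\ell$
and $u_{\ell'}$ gives:
$$u_\ell^*\Omega-u_{\ell'}^*\Omega=d\tau_{\ell,\ell'},\qquad
\|\tau_{\ell,\ell'}\|_0\leq C\ell^\gamma,\qquad\|\tau_{\ell,\ell'}\|_1\leq C\ell^{\gamma-1}.$$
Summing over the scales $2^{-i}\ell$ yields the convergence, (\ref{rho}) and the regularity
of $\rho_\ell$. A continuous form with smooth differential is a uniform limit of smooth forms
with the same differential, by de Rham's regularization.

For Lipschitz maps, the limit is the usual pullback, by the weak continuity of minors. The
last claim follows because (\ref{rho}) holds uniformly for the maps $v_i$, while
$(v_i)_\ell\to u_\ell$ smoothly for each fixed $\ell$.
\end{proof}

\smallskip

\noindent The form (\ref{tau}) has the following properties. The first holds for Lipschitz
maps, and we use the other two for piecewise linear maps:
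\begin{equation}\label{tau_prop}
\begin{split}
& d\tau(u,w)=(u+w)^*\Omega_0-u^*\Omega_0,\\
& \tau(u,w_1)+\tau(u+w_1,w_2)-\tau(u,w_1+w_2)\quad\mbox{ is exact},\\
& \tau(u,w_0)=u^*(\iota_{w_0}\Omega_0)\quad\mbox{ for constant }w_0.
\end{split}
\end{equation}
The first two are Stokes' theorem on the segment and on the triangle spanned by the maps involved.

\bigskip

\noindent A form on a cube in $\R^n$ is \emph{flat} if it is bounded together with its
distributional differential. Flat forms can be integrated over simplices, these integrals are
the limits of those of mollified forms, and Stokes' theorem holds \cite[Chapter IX]{Whitney}.
On a triangulated space, we write $\int\kappa$ for the cochain of integrals of a form $\kappa$,
and $\Wh a$ for the Whitney form of a cochain $a$. Then $d\Wh=\Wh\delta$ and $\int\Wh a=a$.
Moreover, $\Wh\int\kappa=\kappa$ on each simplex where $\kappa$ has constant coefficients.

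\begin{lemma}\label{lem_dupont}
Consider a triangulated cube in $\R^n$ and a closed flat form $\kappa$ of positive degree
with $\int\kappa=0$. Then $\kappa=d\zeta$, where on each $n$-simplex $\Delta$:
$$|\zeta|\leq C\,(\mathrm{diam}\,\Delta)\,\|\kappa\|_{L^\infty(\Delta^*)}.$$
Here $\Delta^*$ is the union of the simplices meeting $\Delta$, and $C$ depends only on the
shape of $\Delta$.
\end{lemma}
\begin{proof}
Dupont's operator $s$ \cite[Chapter 2]{Dupont} satisfies $ds+sd=\mathrm{id}-\Wh\int$ on smooth
forms. On each simplex it is a finite sum of products of Whitney forms with iterated radial
Poincar\'e operators centred at the vertices, so it obeys the stated bound. Apply $s$ to smooth
closed approximations of $\kappa$, obtained by dilating and mollifying, and take a weak-$*$ limit.
\end{proof}

\smallskip

\noindent We say that a cellular map $G:X\to Y$ has \emph{complexity at most $V$ in dimension $k$}
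if the restriction of $G$ to each $k$-cell is, in $\pi_k(Y^k,Y^{k-1})$, a product of at most $V$
characteristic maps of $k$-cells. These may have either orientation, and are joined to the base
point by arbitrary paths in $Y^{k-1}$. For $k=1$ we mean an edge path of length at most $V$.

Complexity is submultiplicative under composition, and it is unchanged by homotopies through
cellular maps. For $k\geq3$ the group $\pi_k(Y^k,Y^{k-1})$ is the module of cellular $k$-chains
of the universal cover. The condition then means that the lifted chain map satisfies
$\|G_\#(c)\|\leq V$ for every $k$-cell $c$. The next lemma is the argument of \cite{WY}, stated
for an arbitrary complex.

\begin{lemma}\label{lem_WY}
Let $X$ be a finite connected simplicial complex of dimension at most $n$. Let $G:X\to X$ be
cellular, of complexity at most $\Lambda^k$ in each dimension $k\geq1$, where $\Lambda\geq1$.
Then $G$ is homotopic to a piecewise linear map $F$ whose iterates satisfy:
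$$\Lip(F^i)\leq C_F\,(C_n\Lambda)^i\quad\mbox{ for all }\;i\geq1,$$
where $C_n$ depends only on $n$, and $C_F$ is independent of $i$.
\end{lemma}
\begin{proof}
We deform $G$ through cellular maps, one skeleton at a time. The interior of a $k$-simplex
$\Delta$ contains $\lfloor\Lambda^k\rfloor$ disjoint homothetic copies of $\Delta$, of ratio
$1/(C_n\Lambda)$. By assumption, $G|_\Delta$ is homotopic in $X^k$, relative to $\partial\Delta$,
to a map sending some of these copies affinely onto $k$-simplices, and the rest of $\Delta$ into
$X^{k-1}$. By relative simplicial approximation we may take this map piecewise linear. This defines $F$.

Every segment in a simplex of $X$ splits, up to finitely many points, into intervals $I$ such that
each of $F^0,\ldots,F^i$ maps $I$ affinely into one open simplex. The dimensions
$d_0\geq d_1\geq\ldots\geq d_i$ of these simplices do not increase. If $d_{j+1}=d_j\geq1$, then
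$F^j(I)$ lies in one of the small copies, so $F$ stretches it by the factor $C_n\Lambda$. If
$d_j=0$, then $F^j(I)$ is a point. The remaining case $d_{j+1}<d_j$ occurs at most $n$ times. The
claim follows with $C_F=(1+\Lip\,F)^n$.
\end{proof}

\section{The correction on a polyhedron: a proof of Theorem \ref{th_model}}\label{sec_model}

We use standard homotopy theory, for which we refer to \cite{Hatcher, GW}, and the following two
facts. Let $K$ be a finite complex and $x\in H^p(K;\mathbb{Q})$. If $p$ is odd, then a positive
multiple of $x$ is the pullback of the fundamental class by a map $K\to S^p$ \cite{Serre}. If $p$ is
even, then a positive multiple of $x$ is the Euler class of an oriented vector bundle of rank $p$
over $K$ \cite{GSW}. Below, constants $C$ depend only on $Z,\pi,\theta,n,p$.

\bigskip

\noindent {\bf Proof of Theorem \ref{th_model}}

\smallskip

{\bf 1. (The fibration)} Let $\Phi=S^{p-1}$ for even $p$, and let $\Phi$ be the loop space of $S^p$
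for odd $p$. Up to homotopy, $\Phi$ has one cell $x_j$ in each dimension $j(p-1)$, where $j\in\{0,1\}$
in the first case and $j\geq0$ in the second. In the first case we put $x_j=0$ for $j\geq2$. In both
cases, $\Phi$ is simply connected and its rational cohomology ring is generated in degree $p-1$.

Let $A$ be the $(p-1)$-skeleton of the standard cell structure on $\T$, so that $\T/A=S^p$. Let
$K=\T\cup_\pi\mathrm{Cone}(Z)$, and let $x\in H^p(K;\mathbb{Q})$ be the class of $(\Omega_0,\theta)$.
Since $H^p(A)=0$, this class comes from $K/A$. By the two facts above, there is a fibration over $K/A$
with fibre $\Phi$, in which the generator of $H^{p-1}(\Phi)$ transgresses to $ex$, for an integer
$e\geq1$. It is either a pullback of the path fibration of $S^p$, or a sphere bundle. Denote by
$E\to S^p$ its restriction to $\T/A$, and by $\pi_Y:Y\to\T$ its pullback to $\T$. Then
$\pi_1(Y)=\Z^p$, and the Serre exact sequence shows that:
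\begin{equation}\label{cohY}
\pi_Y^*[\Omega_0]=0,\qquad \pi_Y^*:H^{p-1}(\T;\R)\to H^{p-1}(Y;\R)\;\mbox{ is an isomorphism}.
\end{equation}

The pullback of the fibration to $\mathrm{Cone}(Z)$ has a section. Its restriction is a map
$\kappa:Z\to Y$ with $\pi_Y\kappa=\pi$. Since $\Phi$ is $(p-2)$-connected, the fibration has a natural
Thom class $U$, of degree $p$, in the cohomology of the base relative to the total space. Its image in
the cohomology of the base is the transgression $ex$. Hence the section pulls $U$ back to
$ex\in H^p(K,\mathrm{Cone}(Z))=H^p(K)$. By excision, the class $\xi=\frac1eU|_{\T}\in H^p(\T,Y;\R)$
satisfies:
\begin{equation}\label{thom}
\kappa^*\xi=[(\Omega_0,\theta)]\quad\mbox{ in }\;H^p(\T,Z;\R).
\end{equation}

\medskip

{\bf 2. (Lifting the dilations)} Let $b$ be a positive multiple of $e$, and let $N=b^p$. Multiplication
by $b$ on $\T$ preserves $A$, so it induces a map $s_b:S^p\to S^p$ of degree $N$. We claim that $s_b$
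is covered by a self-map of $E$, whenever $b$ is a multiple of a suitable fixed integer.

For odd $p$, the space $E$ is the homotopy fibre of a self-map of $S^p$ of degree $e$. That map commutes
with $s_b$ up to homotopy, which gives the claim.

For even $p$, we have $E\simeq S^{p-1}\cup_eD^p\cup D^{2p-1}$, where the middle cell is attached with
degree $e$. By Hopf's theorem, the projection $E\to S^p$ followed by a map of degree $e$ is null-homotopic
on the $p$-skeleton. It thus factors through some $\varphi\in\pi_{2p-1}(S^p)$. Composing further with a
map of degree $N'=N/e$ replaces $\varphi$ by:
$$N'\varphi+\binom{N'}{2}H(\varphi)[\iota,\iota],$$
where $H$ is the Hopf invariant and $[\iota,\iota]$ is the Whitehead square. The image of $\pi_{2p-1}(E)$
has finite index in $\pi_{2p-1}(S^p)$, because $\pi_{2p-2}(S^{p-1})$ is finite. So the class above lifts to
$E$ when $N'$ is divisible by twice this index. The claim follows by homotopy lifting.

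We obtain a map $G:Y\to Y$ covering multiplication by $b$. On $\pi_Y^{-1}(A)=A\times\Phi$ it is a product
$b\times g$. By naturality of transgression, $g$ acts on $H^{p-1}(\Phi)$ as multiplication by $N$.
Consequently, $g_*x_j=N^jx_j$.

\medskip

{\bf 3. (The cell structure)} We replace $Y$ by the homotopy equivalent cell complex
$(A\times\Phi)\cup(D^p\times\Phi)$, glued by the attaching map of the top cell of $\T$ and the clutching map
$S^{p-1}\times\Phi\to\Phi$ of $E$. With suitable orientations, the clutching map sends $[S^{p-1}]\times x_j$
to $ex_{j+1}$. For even $p$ this is the definition of the Euler number. For odd $p$ it holds since the
Pontryagin ring of $\Phi$ is $\Z[x_1]$.

The cells of the universal cover of $Y$ are the products $cx_j$, where $c$ is a cell of the unit cubical
lattice in $\R^p$. Denoting by $v_Q$ the lowest vertex of a unit $p$-cube $Q$, we have:
\begin{equation}\label{bdry}
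\partial(cx_j)=(\partial c)x_j\quad\mbox{if }\dim c<p,\qquad
\partial(Qx_j)=(\partial Q)x_j+e\,v_Qx_{j+1}.
\end{equation}
We make $G$ cellular, keeping its product form on $A\times\Phi$. Its lifted chain map intertwines the
translations by $h\in\Z^p$ and by $bh$, and:
\begin{equation}\label{prod}
G_\#(cx_j)=N^j(bc)x_j\quad\mbox{ if }\dim c<p.
\end{equation}

Let $Q_0=[0,1]^p$ and $v_0=0$. For a lattice box $P\subset bQ_0$ made of $|P|$ unit cubes, let $\Gamma_P$ be
the sum, over the cubes $Q\subset P$, of shortest edge paths from $v_Q$ to $v_0$. By (\ref{bdry}), the chain
$H_{P,j}=Px_j+e\,\Gamma_Px_{j+1}$ satisfies:
\begin{equation}\label{HP}
\partial H_{P,j}=(\partial P)x_j+e|P|\,v_0x_{j+1},\qquad \|H_{P,j}\|\leq Cb^{p+1}.
\end{equation}

\medskip

{\bf 4. (Reducing the complexity)} Put $j(k)=\lfloor\frac{k-1}{p-1}\rfloor$ for odd $p$, and
$j(k)=\min\{1,\lfloor\frac{k-1}{p-1}\rfloor\}$ for even $p$. We will deform $G$ so that, with $C$
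independent of $b$:
\begin{equation}\label{compl}
G\mbox{ has complexity at most }Cb^{k+j(k)}\mbox{ in each dimension }k=1\ldots n.
\end{equation}
We use the following standard operation. Given a $k$-cell with $k\geq2$ and a $(k+1)$-chain $H$ of the universal
cover, one can push $G$ on this cell across $H$, relative to its boundary, and extend the homotopy cellularly.
This replaces $G_\#$ by $G_\#-\partial h-h\partial$, where $h$ sends the cell to $H$, is extended to its
translates in the same way as $G_\#$, and vanishes on all other cells.

Consider first the cell $Q_0x_j$. Since $p\geq3$, its image has the form $Sx_j+\Gamma x_{j+1}$, with a $p$-chain
$S$ and a $1$-chain $\Gamma$ in $\R^p$. The identity $\partial G_\#=G_\#\partial$, together with (\ref{bdry}) and
(\ref{prod}), gives $S=N^j(bQ_0)$. If $x_{j+1}\neq0$, it also shows that $\Gamma-N^je\Gamma_{bQ_0}$ is a cycle,
hence the boundary of a $2$-chain $S'$. Pushing across $S'x_{j+1}$, we achieve:
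\begin{equation}\label{GQ}
G_\#(Q_0x_j)=N^jH_{bQ_0,j}.
\end{equation}
No other value of $G_\#$ changes, because the cells $Qx_j$ do not occur in any boundary in (\ref{bdry}).

Consider next the cell $v_0x_{j+1}$, when $x_{j+1}\neq0$. Let $P=[0,b/e]\times[0,b]^{p-1}$, so that $e|P|=N$.
Pushing across $N^jH_{P,j}$ and using (\ref{prod}) and (\ref{HP}), we achieve:
\begin{equation}\label{Gv}
G_\#(v_0x_{j+1})=-N^j(\partial P)x_j.
\end{equation}
This changes the images of the cells of dimension $(j+1)(p-1)+1$ by chains of norm at most $Cb^{(j+1)p+1}$, and
it changes nothing else.

We now check (\ref{compl}). Write $k=j(p-1)+i$ with $1\leq i\leq p-1$. By (\ref{prod})--(\ref{Gv}), the image of
every $k$-cell has norm at most $Cb^{jp+i}=Cb^{k+j}$. For even $p$, the only cells with $j\geq2$ are the cells
$Qx_1$, of dimension $k=2p-1$. Their images have norm $b^{2p}=b^{k+1}$ by (\ref{GQ}), since $x_2=0$. This proves
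(\ref{compl}) for $k\geq3$.

On the $1$-cells and $2$-cells of $A$, the map $G$ is still multiplication by $b$, of complexity $b^k$. There is a
further $2$-cell only when $p=3$, namely the sphere $v_0x_1$. By (\ref{Gv}) and the Hurewicz theorem in the universal
cover of $Y^2$, its image is homotopic to the boundary of the box $P$, which is a sphere made of at most $6b^2$
squares. This completes the proof of (\ref{compl}).

\medskip

{\bf 5. (Iteration)} Since $\frac{j}{j(p-1)+1}$ increases with $j$, we have:
$$\max_{1\leq k\leq n}\frac{k+j(k)}{k}=\frac{Jp+1}{J(p-1)+1}=\frac1{\alpha_*}.$$
Fix a finite simplicial complex $X$ of dimension at most $n$, cellular homotopy equivalences between $X$ and $Y^n$
in both directions, and a piecewise linear $\pi_X:X\to\T$ corresponding to $\pi_Y$. These do not depend on $b$.
Transferred to $X$, the map $G$ still satisfies (\ref{compl}), with a larger $C$. Lemma \ref{lem_WY} gives a piecewise
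linear $F:X\to X$ with:
\begin{equation}\label{LipF}
\pi_XF\simeq b\,\pi_X,\qquad \Lip(F^i)\leq C_F\big(Cb^{1/\alpha_*}\big)^i.
\end{equation}
We fix $b$ so large that $Cb^{1/\alpha_*}<b^\mu$.

\medskip

{\bf 6. (End of proof)} As $n\geq p$, both statements in (\ref{cohY}) hold for $\pi_X$. Choose a piecewise smooth
$\theta_X$ with $d\theta_X=\pi_X^*\Omega_0$. We write $\equiv$ for equality modulo exact forms and pullbacks of constant
$(p-1)$-forms on $\T$. By (\ref{cohY}), any two $(p-1)$-forms on $X$ with the same differential are congruent. In
particular, $(\Omega_0,\theta_X)$ represents $\xi$.

Since $\dim Z\leq n$, we may deform $\kappa$ to a piecewise linear map into $X$. Then $\pi_X\kappa=\pi+w_1$ for a piecewise
linear $w_1:Z\to\R^p$, and (\ref{thom}) becomes:
$$\kappa^*\theta_X\equiv\theta+\tau(\pi,w_1).$$
Let $L=b^i$. By (\ref{LipF}), $\pi_XF^i=L\pi_X+Lw_2$ for a piecewise linear $w_2:X\to\R^p$. Hence:
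$$L^{-p}(F^i)^*\theta_X\equiv\theta_X+\tau(\pi_X,w_2),$$
because both sides are primitives of $(\pi_X+w_2)^*\Omega_0$. Define:
$$w=w_1+w_2\circ\kappa,\qquad \theta'=L^{-p}(F^i\kappa)^*\theta_X.$$
By (\ref{tau_prop}) we get $\theta'\equiv\theta+\tau(\pi,w)$. Every constant $(p-1)$-form is $\iota_{w_0}\Omega_0$ for some
$w_0\in\R^p$. So, by (\ref{tau_prop}) again, after adding a constant to $w$ we have $\theta'=\theta+\tau(\pi,w)+d\zeta$ for
some $\zeta$. Finally:
$$\|d(\pi+w)\|_0\leq CL^{-1}\Lip(F^i),\qquad \|\theta'\|_0\leq CL^{-p}\Lip(F^i)^{p-1}.$$
In view of (\ref{LipF}) and the choice of $b$, this gives (\ref{model}) for all large $i$. \qed

\section{The ``step'' and the ``stage'': a proof of Theorem \ref{th_stage}}\label{sec_stage}

We begin with a single ``step'' on a Euclidean cube. It is important that the scale $\ell$ may vary from point to point.

\begin{lemma}\label{lem_step}
Fix $\mu>1/\alpha_*$. There are arbitrarily large $L$, each with a constant $D_L$, such that the following holds. Let
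$B\subset\R^n$ be a closed cube, let $r>0$, and let $\ell$ be a positive $1$-Lipschitz function on $B$, not exceeding the side
of $B$. Let $\chi:B\to[0,1]$ be Lipschitz and supported in the interior of $B$, with $|d\chi|\leq1/\ell$. Assume that $(u,\eta)$
has size $(r,\ell)$ on $B$, where $u:B\to\R^p$ and $d\eta=u^*\Omega_0$. Then there exists $(\tilde u,\tilde\eta)$ with
$d\tilde\eta=\tilde u^*\Omega_0$, such that:
\begin{itemize}
\item[(i)] $(\tilde u,\tilde\eta)=(u,\eta)$ outside the support of $\chi$, and $\|\tilde u-u\|_0\leq D_Lr$,
\item[(ii)] $(\tilde u,\tilde\eta)$ has size $(r/L,\,\ell/D_L)$ on $B$,
\item[(iii)] $(\tilde u,\tilde\eta)$ has size $(r/L,\,\ell/L^{\mu})$ on $\{\chi=1\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Replacing $(u,\eta)$ by $(u/r,\eta/r^p)$, we may assume that $r=1$. Constants $C$ depend only on $n,p$.

\smallskip

{\bf 1. (Rounding)} Divide $B$ into the maximal dyadic cubes whose diameter is at most half of the minimum of $\ell$ on them.
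Their sides are comparable to $\ell$. Coning the faces from their centres, in order of increasing dimension, gives a triangulation
whose simplices have diameters comparable to $\ell$ and finitely many shapes. We order its vertices.

Let $y:B\to\R^p$ be affine on each simplex, and equal at each vertex to a point of $\Z^p$ nearest to the value of $u$. Put
$w_1=y-u$ and $\eta_1=\eta+\tau(u,w_1)$. Then:
$$|w_1|\leq C,\qquad |dy|\leq C\ell^{-1},\qquad |\eta_1|\leq C\ell^{1-p},\qquad d\eta_1=y^*\Omega_0.$$
The cochain $a_1=\int\eta_1$ is bounded by $C$, and $\delta a_1=\int y^*\Omega_0$ has values in $\frac1{p!}\Z$. Since $B$ is
contractible, $a_1$ differs from a $\frac1{p!}\Z$-valued cochain by a real coboundary $\delta c$. Reducing $c$ modulo $\Z$, we may
assume that $|c|\leq1$. Thus $a=a_1-\delta c$ has values in $\frac1{p!}\Z$ and is bounded by $C$.

The form $\Wh a_1-\eta_1$ is closed and all its integrals over simplices vanish. By Lemma \ref{lem_dupont}, and since
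$\Wh a=\Wh a_1-d\Wh c$, there is $\zeta_1$ with:
\begin{equation}\label{round}
\Wh a=\eta+\tau(u,w_1)+d\zeta_1,\qquad |\zeta_1|\leq C\ell^{2-p},\qquad |d\zeta_1|\leq C\ell^{1-p}.
\end{equation}

\smallskip

{\bf 2. (The polyhedron of local types)} For $k\leq n$, consider all pairs $(y',a')$ of the following kind. The map $y'$ is affine
from the standard $k$-simplex to $\R^p$, takes vertices to $\Z^p$, has image of diameter at most $C$, and is taken modulo integer
translations. The $(p-1)$-cochain $a'$ on this simplex has values in $\frac1{p!}\Z\cap[-C,C]$, and $\delta a'=\int(y')^*\Omega_0$.
There are finitely many such pairs, and they restrict to faces.

Gluing one $k$-simplex for each pair, we obtain a compact connected polyhedron $Z$, which depends only on $n,p$. The maps $y'$ define
$\pi:Z\to\T$, and the forms $\Wh a'$ define $\theta$, with $d\theta=\pi^*\Omega_0$.

The class of $(\Omega_0,\theta)$ is rational. Indeed, the affine lattice simplices modulo translations form the bar complex of $\Z^p$,
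which computes the homology of $\T$. So every relative homology class is represented by a chain of lattice simplices in $\T$ and a chain
of simplices of $Z$. On these, $\Omega_0$ and $\theta$ have rational integrals.

Fix $\mu'\in(1/\alpha_*,\mu)$, and let $L,w,\zeta$ be given by Theorem \ref{th_model} with the exponent $\mu'$.

\smallskip

{\bf 3. (The correction)} Sending each simplex of $B$ to its type defines a piecewise affine $z:B\to Z$ with:
$$|dz|\leq C\ell^{-1},\qquad \pi z=y\;\mbox{ mod }\Z^p,\qquad z^*\theta=\Wh a.$$
Let $\chi_1=\min\{2\chi,1\}$, $\chi_2=\max\{2\chi-1,0\}$ and $w_2=w\circ z$. We set:
\begin{equation*}
\begin{split}
&\tilde u=u+\chi_1w_1+\chi_2w_2,\\
&\tilde\eta=\eta+\tau(u,\chi_1w_1)+\tau(u+\chi_1w_1,\chi_2w_2)+d\big(\chi_1\zeta_1+\chi_2z^*\zeta\big).
\end{split}
\end{equation*}
Then $d\tilde\eta=\tilde u^*\Omega_0$ by (\ref{tau_prop}). The quantities $|\tilde u-u|$, $\ell|d\tilde u|$ and $\ell^{p-1}|\tilde\eta|$ are
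bounded in terms of $w,\zeta,n,p$, which gives (i) and (ii). Almost everywhere on $\{\chi=1\}$ we have $d\chi=0$, so there, by (\ref{round}):
$$d\tilde u=d\big((\pi+w)\circ z\big),\qquad \tilde\eta=z^*\big(\theta+\tau(\pi,w)+d\zeta\big).$$
Now (\ref{model}) shows that the size on $\{\chi=1\}$ is $(1/L,\,\ell/(CL^{\mu'}))$. This gives (iii) for large $L$.
\end{proof}

\bigskip

\noindent {\bf Proof of Theorem \ref{th_stage}}

\smallskip

{\bf 1. (Charts)} In this proof, $C$ depends only on $M$, $W_0$, $\Omega$, $\sigma$ and $\alpha$, unless stated otherwise. For small $R$, the
intersection of $M$ with a cube $Q\subset\R^m$ of side $R$ lies in the interior of a coordinate cube $B_Q\subset M$ of side $CR$, whose chart is
$C$-bi-Lipschitz. By (\ref{sigma}), we can write on $B_Q$:
\begin{equation}\label{betaQ}
\sigma=d\beta_Q,\qquad \|\beta_Q\|_0\leq CR^\gamma.
\end{equation}
Indeed, we take the radial primitive of $u_0^*\Omega$, add $\beta$, and subtract the constant form that agrees with $\beta$ at the centre of $B_Q$.
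Also, all balls in $W$ of a fixed small radius, centred in $W_0$, lie in $C$-bi-Lipschitz charts in which $\Omega=\Omega_0$.

\medskip

{\bf 2. (Parameters)} Fix $1/\alpha_*<\mu'<\mu<1/\alpha$. Let $L\geq2$ be as in Lemma \ref{lem_step} with the exponent $\mu'$, and so large that
$L^{\mu-\mu'}$ exceeds the constant $C$ in step 4 below. With the same constant, let $D=CD_L+L^2$. Choose an integer $K$ with:
\begin{equation}\label{chooseK}
L^{\mu K}D^m\leq L^{K/\alpha},
\end{equation}
and put $\Theta=L^K$. Finally, let $R=K'\ell$, where $K'$ is large in terms of $K$ and $D$. The constant $\delta$ is chosen last. By (\ref{ass}),
both $r$ and $R$ are then as small as we need.

\medskip

{\bf 3. (Shifted grids)} Let $\phi,\phi':\R\to[0,1]$ be $1$-periodic and $8K$-Lipschitz. We require that $\phi=0$ within distance $\frac1{8K}$ of $\Z$
and $\phi=1$ at distance at least $\frac1{4K}$. We also require that $\phi'=1$ within distance $\frac1{4K}$ of $\Z$ and $\phi'=0$ at distance at least
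$\frac1{2K}$. For $k=1\ldots K$ and $x\in M\subset\R^m$ define:
$$\chi_k(x)=\prod_{i=1}^m\phi\Big(\frac{x_i}{R}-\frac kK\Big),\qquad
\psi_k(x)=\sum_{i=1}^m\phi'\Big(\frac{x_i}{R}-\frac kK\Big).$$
For each $x$ and $i$, at most one $k$ gives a nonzero term in the sums. Therefore:
\begin{equation}\label{ostrand}
\psi_k\geq1\;\mbox{ on }\{\chi_k<1\},\qquad \psi_1+\ldots+\psi_K\leq m\;\mbox{ on }M.
\end{equation}
For $k=0\ldots K$ we set:
$$r_k=rL^{-k},\qquad \ell_k=\ell\,L^{-\mu k}D^{-(\psi_1+\ldots+\psi_k)}.$$
Since $\ell_k\leq\ell$, both $|d\ell_k|$ and $\ell|d\chi_k|$ are at most $CK^2(\log D)/K'$, which is small. By (\ref{betaQ}), (\ref{ass}) and
$\gamma+p-1=p\alpha$, we also have for small $\delta$:
\begin{equation}\label{betasmall}
\|\beta_Q\|_0\leq C(K'\ell)^\gamma\leq\frac{r_K^p}{\ell^{p-1}}\leq\frac{r_k^p}{\ell_j^{p-1}}
\quad\mbox{ for all }\;j,k=0\ldots K.
\end{equation}

\medskip

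{\bf 4. (Induction)} Starting from $(v_0,\eta_0)=(u,\eta)$, we construct $(v_k,\eta_k)$ of size $(r_k,\ell_k)$, with:
$$v_k^*\Omega=\sigma+d\eta_k,\qquad\|v_k-v_{k-1}\|_0\leq Dr_{k-1}.$$
Assume that $(v_{k-1},\eta_{k-1})$ has been defined. Let $Q$ be a cube of the $k$-th grid, so that $\chi_k$ vanishes near $\partial Q$. The set
$v_{k-1}(B_Q)$ lies within distance $C(K'+D)r$ of a point of $W_0$, hence well inside one of the charts of step 1. On $B_Q$ we have
$d(\eta_{k-1}+\beta_Q)=v_{k-1}^*\Omega$. By (\ref{betasmall}), the pair $(v_{k-1},\eta_{k-1}+\beta_Q)$ has size $(r_{k-1},\ell_{k-1}/C)$ in the charts.

We apply Lemma \ref{lem_step} to this pair, with the cut-off function equal to $\chi_k$ in $Q$ and to $0$ elsewhere, and then we subtract $\beta_Q$ from
the resulting form. The modifications for different cubes $Q$ have disjoint supports, so together they define $(v_k,\eta_k)$ on $M$.

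By Lemma \ref{lem_step} (iii) and (\ref{betasmall}), the new pair has size $(r_k,\ell_{k-1}/(CL^{\mu'}))$ on $\{\chi_k=1\}$, and hence size $(r_k,\ell_k)$
there. On the rest of the support of $\chi_k$, it has size $(r_k,\ell_{k-1}/(CD_L))$ by (ii). Outside that support it is unchanged, so it has size
$(r_k,\ell_{k-1}/L^2)$. In the last two cases $\ell_k\leq\ell_{k-1}/D$ by (\ref{ostrand}), so the size is again $(r_k,\ell_k)$.

\medskip

{\bf 5. (End of proof)} By (\ref{ostrand}) and (\ref{chooseK}), everywhere on $M$:
$$\ell_K\geq\ell L^{-\mu K}D^{-m}\geq\ell/\Theta^{1/\alpha}.$$
Hence $(\tilde u,\tilde\eta)=(v_K,\eta_K)$ has the required size, and $\|\tilde u-u\|_0\leq2Dr$. \qed

\section{The iteration in $\Cc^{0,\alpha}$: a proof of Theorem \ref{th_main}}\label{sec_iter}

We may assume that $\epsilon\leq1$. Let $W_0$ be the set of points of $W$ within distance $1$ of $u_0(M)$, and let $\Theta,\delta,C$ be as in Theorem
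\ref{th_stage}. Choose $r_0\leq\delta$ with $Cr_0\sum_{i\geq0}\Theta^{-i}\leq\epsilon$. Put $\eta_0=-\beta$, so that $u_0^*\Omega=\sigma+d\eta_0$. Choose
$\ell_0$ so small that $\ell_0^\alpha\leq\delta r_0$ and that $(u_0,\eta_0)$ has size $(r_0,\ell_0)$. Set:
$$r_i=r_0\Theta^{-i},\qquad \ell_i=\ell_0\Theta^{-i/\alpha}.$$
The ratio $r_i/\ell_i^\alpha$ does not depend on $i$, so (\ref{ass}) holds for all $i$. By induction, Theorem \ref{th_stage} gives pairs $(u_i,\eta_i)$ of
size $(r_i,\ell_i)$, with:
$$u_i^*\Omega=\sigma+d\eta_i,\qquad \|u_{i+1}-u_i\|_0\leq Cr_i.$$
The choice of $r_0$ keeps all images in $W_0$. The maps $u_i$ converge uniformly to some $u$, with $\|u-u_0\|_0\leq\epsilon$.

Let $x,x'\in M$ be at distance $t\leq\ell_0$. If $t\leq\ell_i$, then $|u_i(x)-u_i(x')|\leq r_it/\ell_i\leq C't^\alpha$. Otherwise $\ell_{j+1}<t\leq\ell_j$
for some $j<i$, and:
$$|u_i(x)-u_i(x')|\leq2\|u_i-u_j\|_0+r_j\leq C't^\alpha,$$
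with $C'$ independent of $i$. Thus the maps $u_i$ are bounded in $\Cc^{0,\alpha}$, and $u\in\Cc^{0,\alpha}(M,W)$. Finally:
$$\|\eta_i\|_0\leq\frac{r_i^p}{\ell_i^{p-1}}=\Big(\frac{r_0}{\ell_0^\alpha}\Big)^p\ell_i^\gamma\to0.$$
Lemma \ref{lem_moll} now gives $u^*\Omega=\lim u_i^*\Omega=\sigma$. \qed

\section{Rigidity above the critical exponent: a proof of Theorem \ref{th_rigid}}\label{sec_rigid}

Let $\gamma=p\alpha-(p-1)$. The condition $\alpha>\alpha_*$ is equivalent to:
\begin{equation}\label{pos}
J\gamma+\alpha-1>0.
\end{equation}
If $u\in\Cc^{0,\alpha}$ solves $u^*\Omega=0$, then Lemma \ref{lem_moll} gives smooth $u_\ell$ and $\rho_\ell$ with $u_\ell^*\Omega=d\rho_\ell$. Below, we
restrict these to submanifolds.

\medskip

{\bf 1. (Case $J=1$)} This is the known degree argument. Let $W=\R^p$, and let $u_0$ map an embedded $p$-disc $\Delta\subset M$ diffeomorphically onto the unit
ball. Let $\psi$ be a smooth function supported in the ball of radius $\frac12$, with integral $1$. If $u$ is a solution with $\|u-u_0\|_0<\frac14$, then for
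small $\ell$ the function $\psi(u_\ell)$ vanishes on $\partial\Delta$, and:
$$1=\Big|\int_\Delta\psi(u_\ell)\,u_\ell^*\Omega_0\Big|=\Big|\int_\Delta d\big(\psi(u_\ell)\big)\wedge\rho_\ell\Big|\leq C\ell^{\gamma+\alpha-1}.$$
This contradicts (\ref{pos}).

\medskip

{\bf 2. (Case $J\geq2$: an invariant)} Now $p$ is odd, and $k=J(p-1)+1$ satisfies $2p-1\leq k\leq n$. Let $W=S^1\times S^{p-1}$ and $\Omega=dt\wedge\omega$, where
$dt$ and $\omega$ have integral $1$. For a closed oriented $k$-manifold $S$, a smooth $v:S\to W$, and a form $\eta$ with $d\eta=v^*\Omega$, define:
$$I(v,\eta)=\int_S\eta^J\wedge v^*dt.$$
The form $\eta$ has even degree. So on a manifold of any dimension, the relation $d\eta=v^*\Omega$ gives:
$$d(\eta^J\wedge v^*dt)=J\eta^{J-1}\wedge v^*(\Omega\wedge dt)=0.$$
Hence $I$ is invariant under oriented cobordisms of such pairs. Using the form $\eta+d(s\zeta)$ on $S\times[0,1]$, we see that $I$ does not change when an exact form
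is added to $\eta$. Nor does it change when $c\,v^*\omega$ is added, since $\omega^2=0$ and the difference is:
$$cJ\int_S\eta^{J-1}\wedge v^*\Omega=c\int_Sd(\eta^J)=0.$$
Consequently, if $H^{p-1}(S;\R)$ is spanned by $[v^*\omega]$, then $I$ depends only on the homotopy class of $v$.

\medskip

{\bf 3. (An example with $I\neq0$)} Consider the stably parallelizable $k$-manifold:
$$S'=\big(S^1\times(S^{p-1})^J\big)\,\#\,\big(S^{p-1}\times S^{k-p+1}\big).$$
Let $\lambda\in\pi_1(S')$ be the class of the circle. Let $s_1,\ldots,s_J\in\pi_{p-1}(S')$ be the classes of the spheres in the first summand, and $s_0$ that of
$S^{p-1}$ in the second. They give a basis of $H_{p-1}(S';\R)$. Pinching the neck and projecting each summand on its first factor, we obtain a smooth map:
$$v:S'\to S^1\vee S^{p-1}\subset W,\qquad v^*\Omega=0.$$
Since $2(p-1)<k$, the classes $s_i+s_0-\lambda\cdot s_0$, $i=1\ldots J$, are represented by disjoint embedded spheres $\Sigma_i$ with trivial normal bundles
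\cite[Section 5]{KM}. Attach $p$-handles to $S'\times[0,1]$ along them. This gives an oriented cobordism $V$ from $S'$ to a manifold $S$.

Each $v|_{\Sigma_i}$ is homotopic to the attaching map of the top cell of $W$. So $v$ extends smoothly over $V$, in such a way that $v^*\Omega$ has the same integral
$\varepsilon\in\{1,-1\}$ over the core of each handle. Let $\eta$ be a closed form on $S'$, with period $\varepsilon$ on $s_1,\ldots,s_J$ and period $0$ on $s_0$.
The sphere $\Sigma_i$ is homologous to $s_i$, so the class of $(v^*\Omega,\eta)$ in $H^p(V,S';\R)$ vanishes. Hence $\eta$ extends to a primitive of $v^*\Omega$ on $V$,
and by step 2:
$$I(v|_S,\eta|_S)=I(v|_{S'},\eta|_{S'})=\pm J!\neq0.$$

We claim that $H^{p-1}(S;\R)$ is spanned by $[v^*\omega]$. The space $H_{p-1}(V;\R)$ is spanned by $s_0$, on which $v^*\omega$ does not vanish. So it suffices to show
that $H_{p-1}(S;\R)\to H_{p-1}(V;\R)$ is bijective. The cobordism $V$ is obtained from $S$ by attaching handles of index $k+1-p\geq p$. Thus this map is onto, and it is
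injective when $k>2p-1$. If $k=2p-1$, we use that the $\Sigma_i$ are linearly independent in $H_{p-1}(S';\R)$. By Poincar\'e duality, $H_p(S';\R)$ then maps onto
$H_p(V,S;\R)\cong H^p(V,S';\R)$, and injectivity follows from the exact sequence of $(V,S)$.

\medskip

{\bf 4. (End of proof)} Let $M=S\times(S^1)^{n-k}$, and let $u_0$ be the projection on $S$ followed by $v$. Then $u_0^*\Omega$ is exact. Suppose that a $\Cc^{0,\alpha}$
solution $u$ is homotopic to $u_0$. For small $\ell$, the restriction of $u_\ell$ to a slice $S\times\{\mathrm{pt}\}$ is homotopic to $v$. By steps 2 and 3 and (\ref{rho}):
$$J!=|I(u_\ell,\rho_\ell)|\leq C\ell^{J\gamma+\alpha-1},$$
which contradicts (\ref{pos}). \qed

\section{Application: the Pl\"ucker relations for H\"older Jacobians}\label{sec_appli}

A product of $p$ covectors is decomposable, so its coefficients satisfy the Pl\"ucker relations. These are nontrivial when $n\geq p+2$. When $J=1$, we can say at which
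regularity they cease to hold for distributional Jacobians:

\begin{theorem}\label{th_plucker}
Assume that $p$ is even, or that $n\leq2p-2$. Let $\sigma$ be a smooth exact $p$-form on $M$, and consider the equation $du_1\wedge\ldots\wedge du_p=\sigma$ for
$u\in\Cc^{0,\alpha}(M,\R^p)$. Then:
\begin{itemize}
\item[(i)] if $\frac{p-1}{p}<\alpha<\frac{p}{p+1}$, solutions are dense in $\Cc^0(M,\R^p)$,
\item[(ii)] if $\frac{p}{p+1}<\alpha<1$ and a solution exists, $\sigma$ is decomposable at every point.
\end{itemize}
\end{theorem}
\begin{proof}
Here $\alpha_*=\frac{p}{p+1}$, so (i) follows from Theorem \ref{th_main}. To prove (ii), we note that $u_\ell^*\Omega_0\wedge d(u_\ell)_i=0$ for each component $i$.
By (\ref{rho}):
$$\sigma\wedge d(u_\ell)_i=-d\big(\rho_\ell\wedge d(u_\ell)_i\big),\qquad
\|\rho_\ell\wedge d(u_\ell)_i\|_0\leq C\ell^{\gamma+\alpha-1}\to0.$$
Hence $\sigma\wedge du_i=0$ as distributions. In a chart, let $f_i$ be the convolution of $u_i$ with a mollifier at scale $\ell$. Mollifying the last identity and using
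that $\sigma$ is smooth, we get $|\sigma\wedge df_i|\leq C\ell^\alpha$.

Suppose that $\sigma(x_0)$ is not decomposable. Then it is nonzero, and the kernel of the map $\xi\mapsto\sigma(x_0)\wedge\xi$ on covectors has dimension at most $p-1$. For
$x$ near $x_0$, the corresponding map has at least $n-p+1$ singular values bounded away from zero. So the covectors $df_1(x),\ldots,df_p(x)$ lie within distance
$C\ell^\alpha$ of a subspace of dimension $p-1$, and:
$$|df_1\wedge\ldots\wedge df_p|\leq C\ell^{\alpha+(p-1)(\alpha-1)}=C\ell^\gamma.$$
As $\ell\to0$, the product on the left converges to $\sigma$ in the sense of distributions. Thus $\sigma$ vanishes near $x_0$, a contradiction.
\end{proof}

\end{document}
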